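\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cond}[1]{\underline{\bf #1}}
\def\<{\langle}
\def\>{\rangle}

\title{Sharp Hessian estimates for parabolic Schr\"odinger operators\\ without derivatives of the curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the Hessian of the logarithm of the fundamental solution for $\frac12\Delta+\nabla h-V$ from both sides, at all times and all distances, on a complete manifold with bounded curvature. No pole, no lower bound on volumes and no bound on a derivative of the curvature is assumed. The weight has two bounded derivatives and the potential is Dini continuous. The lower bound is the one predicted by the Hessian comparison theorem, up to an error $C_nK\log(2+d^2/t)$, where $K$ bounds the curvature. We show that this logarithm is optimal, even for surfaces of non-negative curvature. A local version gives exact Gaussian estimates on manifolds with a pole and unbounded curvature.
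\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(M,g)$ is a connected complete Riemannian manifold of dimension $n\ge2$, $h$ is a smooth function and $V$ is a bounded continuous function. We are interested in the second derivatives of positive solutions of
\begin{equation}\label{eq}
\partial_tu=\tfrac12\Delta u+\<\nabla h,\nabla u\>-Vu .
\end{equation}
We write $P_t^{h,V}$ for the semigroup and $p_t^{h,V}(x,y)$ for its kernel with respect to the Riemannian volume. Vanishing superscripts are omitted, derivatives act on $x$, and $d=d(x,y)$.

X.-M. Li \cite{Li} proved a second order Feynman--Kac formula for \eqref{eq} with H\"older continuous $V$. On a manifold with a pole she expressed it through the semi-classical bridge of Elworthy and Truman \cite{ET}, and deduced an exact Gaussian bound for $\nabla^2p_t^h$. These results need control of a tensor $\Theta^h$ built from $\nabla\Ric$ and $\nabla^3h$. Derivatives of the Ricci tensor also occur in the later formulas of \cite{Th,CCT,CY}. Chen, Li and Wu \cite{CLW} obtained $|\nabla^2\log p_t|\le C(d^2/t^2+1/t)$ for $t\le1$ on any complete manifold, with $x,y$ in a compact set on which $C$ depends. The upper bounds of Han and Zhang \cite{HZ}, and their refinement by Zhao and Zhu \cite{ZZ}, depend on $\sup|\nabla\Ric|$. Han and Wang \cite{HW} assume bounded curvature only, and bound $|\nabla^2p_t|$ by a Gaussian function using estimates in harmonic coordinates.

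Lower bounds for $\nabla^2\log p_t$ are more delicate, since they are of smaller order in $d/t$. Hamilton \cite{Ham} proved $\nabla^2\log u\ge-1/t$ when the sectional curvature is non-negative and $\Ric$ is parallel. On a general closed manifold his inequality has an error that depends on $\nabla\Ric$; see also \cite{LZ}, and \cite{ES} for space forms. The result closest to ours is due to Qin and Zhang \cite{QZ}. They removed the dependence on $\nabla\Ric$ on closed manifolds, proving $\nabla^2\log u\ge-\gamma/t$. Their constant $\gamma$ depends on the dimension, the time horizon, the curvature bound, the diameter and a lower bound for the volumes of unit balls.

We find the sharp form of this inequality. For the heat kernel of any complete manifold with $|R|\le K$ and $\Sec\ge-\kappa$, it reads
\begin{equation}\label{intro}
\nabla^2\log p_t\ \ge\ -\frac{\sqrt\kappa\,d}{t}\coth(\sqrt\kappa\,d)-C_nK\log\Big(2+\frac{d^2}{t}\Big),\qquad t>0 .
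\end{equation}
Multiplying by $t$ and letting $t\to0$ gives back the Hessian comparison theorem for $d^2/2$. For $\kappa=0$ one might hope for Hamilton's bound with an additive error $C_nK$. We prove that this is false: the logarithm in \eqref{intro} is exactly the price of dropping the assumption on $\nabla\Ric$. We also prove an upper bound with the sharp leading constant, and both bounds hold in the presence of $h$ and $V$.

We integrate the Riccati equation for $\nabla^2\log u$ along the diffusion conditioned by $u$. This process is used for Hamilton type inequalities in \cite{ES}, and its symmetry under time reversal is central in \cite{Con}. As in \cite{QZ}, the derivatives of the curvature are integrated by parts. The main difficulty is then a term of size $K|\nabla\log u|$ times a derivative of the test tensor. We take as test tensor a conditional expectation $\Sigma$ of the parallel translation. The Bianchi identities allow us to absorb the bad term into the non-negative part of the curvature, at a cost measured by the dissipation of $\log\det(\Sigma+\epsilon g)$.

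The plan is as follows. Notation and quoted facts are in \S\ref{s2}, and the results are stated in \S\ref{s3}. Integral estimates for the conditioned diffusion are proved in \S\ref{s4}. They lead in \S\ref{s5} to a Hessian formula and to abstract bounds, which we apply to semigroups in \S\ref{s6} and to kernels in \S\ref{s7}. Manifolds with a pole, including the example for optimality, are treated in \S\ref{s8}.

\section{Preliminaries}\label{s2}

The letter $C$ denotes a positive constant depending only on $n$, which may change from line to line. In an inequality between symmetric $2$-tensors, a number stands for that multiple of $g$. Norms are Hilbert--Schmidt norms and indices refer to an orthonormal frame. Our sign convention makes $R(e_1,e_2,e_1,e_2)$ the sectional curvature, so that $R_{jl}=R_{ijil}$ is the Ricci tensor. We put $R_b=R(b,\cdot,b,\cdot)$. The expression $a\coth(at)$ means $1/t$ when $a=0$. It is increasing and $1$-Lipschitz in $a\ge0$.

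\subsection{Quoted facts}
\begin{enumerate}
\item[(F1)] If $\Ric-2\nabla^2h\ge-K$, the $h$-Brownian motion, with generator $\frac12\Delta+\nabla h$, does not explode, and $|\nabla P^h_tf|\le C(t^{-1}+K)^{1/2}\|f\|_\infty$. If $\Ric\ge-K$, two Brownian motions can be coupled so that $\E\,d(x_t,y_t)\le e^{Kt/2}d(x_0,y_0)$. See \cite{Wang}.

\item[(F2)] If $|R|\le K$ on $B(x_0,K^{-1/2})$, there is a smooth $\eta:M\to[0,1]$, compactly supported in this ball and equal to $1$ near $x_0$, with $|\nabla\eta|^2+|\Delta\eta|\le CK$ \cite{CC}. If $|R|$ is bounded on $M$, there are smooth compactly supported $\eta_j:M\to[0,1]$, equal to $1$ on $B(x_0,j)$, with $\|\nabla\eta_j\|_\infty+\|\nabla^2\eta_j\|_\infty\to0$ \cite{Tam}. Replacing $\eta$ by $1-(1-\eta)^2$, we may also assume $|\nabla\eta|^2\le\delta^2(1-\eta)$. Here $\delta^2=CK$ in the first case, and $\delta=\delta_j\to0$ in the second.

\item[(F3)] If $\Ric\ge-K$, $0<\epsilon<T$ and $1<\alpha\le2$, then by \cite{LY,SC}
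\begin{align*}
p_\epsilon(z,y)&\le Cp_\epsilon(y,y)\exp\Big(CK\epsilon-\frac{d^2(z,y)}{C\epsilon}\Big),\\
p_\epsilon(y,y)&\le p_T(x,y)\Big(\frac T\epsilon\Big)^n\exp\Big(\frac{\alpha d^2(x,y)}{2(T-\epsilon)}+\frac{CKT}{\alpha-1}\Big).
\end{align*}
\end{enumerate}

\subsection{The equation for the Hessian}
Multiplication by $e^h$ turns \eqref{eq} into a Schr\"odinger equation with potential
\begin{equation}\label{U}
U=V+\tfrac12\Delta h+\tfrac12|\nabla h|^2 .
\end{equation}
If $u>0$ solves \eqref{eq}, then $\psi(s,\cdot)=h+\log u(t-s,\cdot)$ solves
\begin{equation}\label{HJ}
\partial_s\psi+\tfrac12\Delta\psi+\tfrac12|\nabla\psi|^2=U .
\end{equation}
Suppose that $U$ is smooth. Put $b=\nabla\psi$, $Q=\nabla^2\psi$ and $\D=\partial_s+\frac12\Delta+\nabla_b$, where $\Delta=\tr\nabla^2$ on tensors. Commuting derivatives, as in \cite{Ham}, gives
\begin{equation}\label{ric}
-\D Q=Q^2+R_b+A(Q)+\Theta b-\nabla^2U,
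\end{equation}
where
\[
A(Q)_{ij}=R_{ikjl}Q_{kl}-\tfrac12R_{ik}Q_{kj}-\tfrac12R_{jk}Q_{ki},\qquad
(\Theta b)_{ij}=\tfrac12(\nabla_kR_{ij}-\nabla_iR_{jk}-\nabla_jR_{ik})b_k .
\]
The trace of \eqref{ric} is
\begin{equation}\label{trace}
-\D\Delta\psi=|Q|^2+\Ric(b,b)-\Delta U .
\end{equation}
By the second Bianchi identity, $\nabla_iR_{ijkl}=\nabla_kR_{jl}-\nabla_lR_{jk}$. Hence, for every symmetric $\Sigma$,
\begin{equation}\label{bianchi}
\<\Sigma,\Theta b\>=\Sigma_{jl}b_k\nabla_iR_{ijkl}-\tfrac12\<\Sigma,\nabla_b\Ric\> .
\end{equation}

Suppose that $|R|\le K$ and $\Sec\ge-\kappa$, with $0\le\kappa\le K$. Set $R'_{ijkl}=R_{ijkl}+\kappa(g_{ik}g_{jl}-g_{il}g_{jk})$. This tensor has non-negative sectional curvature, and
\[
|R'|\le CK,\qquad\nabla R'=\nabla R,\qquad R_b\ge R'_b-\kappa|b|^2 .
\]
Define $S_e(v,w)=\frac12\big(R'(e,v,b,w)+R'(e,w,b,v)\big)$.

\begin{lemma}\label{alg}
For unit vectors $e,v,w$,
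\[
S_e(v,w)^2\le CK\big(R'_b(v,v)+R'_b(w,w)\big),\qquad |R'(b,\cdot,\cdot,\cdot)|^2\le CK\tr R'_b .
\]
\end{lemma}
\begin{proof}
The form $R'(\cdot,z,\cdot,z)$ is non-negative for every $z$. By Cauchy--Schwarz, $S_e(z,z)^2\le CK|z|^2R'_b(z,z)$. Apply this to $z=v\pm w$ and polarise to get the first inequality. The second follows from the first, because the first Bianchi identity gives $R'(b,w,e,v)=\frac23\big(S_e(v,w)-S_v(e,w)\big)$.
\end{proof}

\section{Main results}\label{s3}

\subsection{Geometric conditions}
Let $K>0$ and $0\le\kappa\le K$. Let $\omega(r)=\sup\{|V(x)-V(y)|:d(x,y)\le r\}$.
\begin{enumerate}
\item[\cond{A1}.] $|R|+|\nabla h|^2+|\nabla^2h|\le K$ and $\Sec\ge-\kappa$ on $M$.
\item[\cond{A2}.] $\|V\|_\infty+\int_0^{1/\sqrt K}\omega(r)\,\frac{dr}r\le K$.
\item[\cond{A3}.] $\Ric-2\nabla^2h\ge-K$ on $M$, and $|R|+|\nabla h|^2+|\nabla^2h|\le K$ on the ball $B(x_0,K^{-1/2})$.
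\end{enumerate}
Every bounded H\"older continuous potential satisfies \cond{A2} for large $K$. If $\Ric-2\nabla^2h$ is bounded below, then \cond{A3} holds at any given $x_0$ for large $K$.

\subsection{Statements}
\begin{theorem}\label{kernel}
Assume \cond{A1} and \cond{A2}. Let $T>0$ and $x,y\in M$. Write $p=p_T^{h,V}(x,y)$ and $\LL=\log(2+d^2/T)$. Then
\begin{align}
\nabla^2\log p&\ge-\frac{\sqrt\kappa\,d}{T}\coth(\sqrt\kappa\,d)-CK\LL,\label{klow}\\
\nabla^2\log p+|\nabla\log p|^2&\le\frac{d^2}{T^2}+C\Big(\frac{\LL}T+\frac{\sqrt K\,d}T+K\Big),\label{kup}\\
|\nabla^2p|&\le C\Big(\frac{d^2}{T^2}+\frac1T+K\Big)\,p .\label{kabs}
\end{align}
\end{theorem}

Neither leading term can be improved. On hyperbolic space $T\nabla^2\log p_T\to-\nabla^2(d^2/2)$ as $T\to0$ (see \cite{CLW}), and the limit has the eigenvalue $-\sqrt\kappa\,d\coth(\sqrt\kappa\,d)$. On $\R^n$ the left side of \eqref{kup} equals $d^2/T^2-1/T$. The error in \eqref{klow} is optimal too.

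\begin{theorem}\label{sharp}
There is $c>0$ with the following property. For every $T>0$ and every sufficiently large $D$, there are $K>0$, a complete $n$-manifold with $\Sec\ge0$ and $|R|\le K$, a pole $y$, and a point $x$ with $d^2(x,y)=DT$, such that $\nabla^2\log p_T(x,y)$ has an eigenvalue smaller than $-1/T-cK\log D$.
\end{theorem}

\begin{remark}
Let $M$ be closed, with diameter $d_M$. A positive solution $u$ of \eqref{eq} is a positive mixture of kernels, and the logarithmic Hessian of a mixture dominates the corresponding average of logarithmic Hessians. So \eqref{klow} holds for $u(T,\cdot)$ with $d_M$ in place of $d$. This contains the theorem of \cite{QZ}, without the assumption on volumes.
\end{remark}

For general initial data, the role of the distance is played by an entropy. Let $f\ge0$ be bounded, measurable and not almost everywhere zero. At a given point, set
\begin{equation}\label{H}
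H=\frac{P_t^{h,V}(f\log f)}{P_t^{h,V}f}-\log\frac{P_t^{h,V}f}{P_t^{h,V}1}\ \le\ \log\frac{\|f\|_\infty P_t^{h,V}1}{P_t^{h,V}f}.
\end{equation}

\begin{theorem}\label{semi}
Assume \cond{A1} and \cond{A2}. There is $C_0=C_0(n)$ such that, for $0<t\le1/K$, $u=P_t^{h,V}f$ and $\lambda^2=2H(t^{-1}+C_0K)$,
\[
-\sqrt\kappa\,\lambda\coth(\sqrt\kappa\,\lambda t)-CK\log(2+H)\ \le\ \nabla^2\log u\ \le\ \Big(\lambda+\frac C{\sqrt t}\Big)^2-|\nabla\log u|^2 .
\]
\end{theorem}
For $t>1/K$ the theorem can be applied to $P_{t-1/K}^{h,V}f$. The last result allows the curvature and the weight to grow arbitrarily fast.

\begin{theorem}\label{local}
Assume \cond{A3} and $V=0$. For $t>0$, $u=P_t^hf$ and $\lambda^2=2H(t^{-1}+K)$, we have at $x_0$
\[
\nabla^2\log u\ge-C\big(t^{-1}+K+\sqrt K\lambda\big),\qquad|\nabla^2u|\le C(t^{-1}+K)(1+H)\,u .
\]
\end{theorem}
In Corollary \ref{pole} we deduce the exact Gaussian estimate of \cite{Li}. Its hypotheses on $\Theta^h$, on the growth of $R$ and on the validity of a Hessian formula are no longer needed.

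\section{The conditioned diffusion}\label{s4}

Fix $t>0$, a point $x_0$, a unit vector $v\in T_{x_0}M$ and a smooth function $U$ on $M$. Let $\psi$ and $\varphi$ be two smooth solutions of \eqref{HJ} on $[0,t)\times M$. We want to estimate $Q=\nabla^2\psi$, and $\varphi$ serves as a reference. In this section and the next we assume the following.
\begin{enumerate}
\item[\cond{S1}.] $\Ric-2\nabla^2\varphi\ge-K$, and the diffusion with generator $\frac12\Delta+\nabla\varphi$ does not explode. Both $\theta=e^{\psi-\varphi}$ and $\nabla\theta$ are bounded on $[0,t']\times M$ for each $t'<t$.
\item[\cond{S2}.] There are numbers $0<\delta^2\le\kappa\le K$ and a smooth compactly supported $\eta:M\to[0,1]$, equal to $1$ near $x_0$, with $|\nabla\eta|^2\le\delta^2(1-\eta)$ and $|\Delta\eta|\le K$. On the support of $\eta$,
\begin{equation}\label{S2}
|R|+|U|+|\nabla\varphi|^2+|\nabla^2\varphi|\le K,\qquad\Sec\ge-\kappa .
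\end{equation}
\end{enumerate}
We speak of the \emph{global case} when \eqref{S2} holds on all of $M$. We may then use the functions $\eta_j$ of (F2) and let $j\to\infty$.

\subsection{Duality and entropy}
Let $(x_s)$ be the diffusion with generator $\frac12\Delta+\nabla\psi$ started at $x_0$. It is the Doob transform by $\theta$ of the diffusion in \cond{S1}, so it does not explode before time $t$. Let $\rho(s,\cdot)$ be the density of $x_s$, and let $d\mu=\rho\,dx\,ds$ on $(0,t)\times M$. By the Fokker--Planck equation, $\psi^*=\log\rho-\psi$ solves \eqref{HJ} with $-\partial_s$ in place of $\partial_s$. Put
\[
b^*=\nabla\psi^*,\qquad Q^*=\nabla^2\psi^*,\qquad\D^*=-\partial_s+\tfrac12\Delta+\nabla_{b^*}.
\]
Then \eqref{trace} holds for the starred quantities as well. If $F$ and $F'$ are tensor fields, one of which has compact support in space, integration by parts gives
\begin{equation}\label{dual}
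\frac d{ds}\int_M\<F,F'\>\rho\,dx=\int_M\big(\<\D F,F'\>-\<F,\D^*F'\>\big)\rho\,dx .
\end{equation}
We also set
\[
\bar b=b-\nabla\varphi,\qquad\bar Q=Q-\nabla^2\varphi,\qquad m(s)=\int_M|\bar b|^2\rho\,dx,\qquad m(0)=|\bar b(0,x_0)|^2 .
\]

\begin{lemma}\label{energy}
The function $m$ is finite on $[0,t)$, and
\[
\int_0^sm=2\,\E\log\frac{\theta(s,x_s)}{\theta(0,x_0)},\qquad
m(s_2)-m(s_1)\ge\int_{s_1}^{s_2}\Big(\int_M|\bar Q|^2\rho\,dx-Km\Big)ds\quad(s_1<s_2).
\]
\end{lemma}
\begin{proof}
Let $L=\partial_s+\frac12\Delta+\nabla\varphi$, so that $L\theta=0$. Put $\theta_\epsilon=\theta+\epsilon$ and $F_\epsilon=|\nabla\theta|^2/\theta_\epsilon$. Then $L(\theta_\epsilon\log\theta_\epsilon)=\frac12F_\epsilon$, and Bochner's formula gives $LF_\epsilon\ge\theta_\epsilon|\nabla^2\log\theta_\epsilon|^2-KF_\epsilon$. The functions $\theta_\epsilon$ and $F_\epsilon$ are bounded on $[0,t']\times M$. We may therefore apply It\^o's formula along the diffusion in \cond{S1} and take expectations, after localising. Now let $\epsilon\downarrow0$, using monotone convergence for $F_\epsilon$ and Fatou's lemma for the Hessian term. This gives both formulas. The first shows that $m$ is finite almost everywhere, and the second then shows that it is finite everywhere.
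\end{proof}

We record two consequences. If $\chi\ge0$ is Lipschitz, vanishes near $t$ and has $\chi(0)=1$, then
\begin{equation}\label{boch}
m(0)+\int\chi|\bar Q|^2\,d\mu\le\int_0^t(K\chi-\chi')\,m\,ds .
\end{equation}
Also, $e^{Ks}m(s)$ is non-decreasing. Since $K/(1-e^{-Ks})\le s^{-1}+K$, it follows that if $\int_0^tm\le2H$ and $\lambda^2=2H(t^{-1}+K)$, then
\begin{equation}\label{mH}
m(s)\le\frac{\lambda^2t}{t-s},\qquad\int_0^sm\le\lambda^2s .
\end{equation}

\subsection{Conditioned parallel translation}
Let $v_s$ be the stochastic parallel translation of $v$ along $(x_s)$, and define
\[
\Sigma(s,z)=\E[\,v_s\otimes v_s\mid x_s=z\,].
\]
Then $\Sigma\ge0$ and $\tr\Sigma=1$, so $|\Sigma|\le1$. If $F$ is a $2$-tensor field with compact support, the drift of $F(v_s,v_s)$ is $(\D F)(v_s,v_s)$. Thus $\rho\Sigma$ is a weak solution of the adjoint parabolic system, and it is smooth for $s>0$. Comparing with \eqref{dual},
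\begin{equation}\label{Sigma}
\D^*\Sigma=0,\qquad\lim_{s\downarrow0}\int_M\<\Sigma,F\>\rho\,dx=F(0,x_0)(v,v).
\end{equation}
Set
\[
\beta=|\nabla\log\rho|,\qquad\sigma=|\nabla\Sigma|,\qquad G=|Q|+|Q^*|,\qquad Y=G+|\nabla^2\Sigma|+\beta^2+\sigma^2 .
\]
The next estimate is the basic one. Note that $m$ is multiplied by $\kappa$, and not by $K$.

\begin{lemma}\label{cacc}
For every non-negative $w\in H_0^1(0,t)$,
\[
\int w^2\eta^4Y^2\,d\mu\le C\mathcal B,\qquad\text{where}\quad\mathcal B=\int_0^t\big(w'^2+w^2(K^2+\kappa m)\big)ds .
\]
\end{lemma}
\begin{proof}
Replacing $w$ by $(w-\epsilon)_+$, we may assume that $w$ has compact support. Then all integrals below are finite. Let $\zeta=w^2\eta^4$. On the support of $\eta$ we have $\kappa|b|^2\le2\kappa|\bar b|^2+2K^2$. Since $|b^*|\le|b|+\beta$,
\begin{equation}\label{Dz}
|\D\zeta|+|\D^*\zeta|\le Cw\eta^2\big(|w'|+wK+w\sqrt\kappa\,|b|+w\sqrt K\eta\beta\big).
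\end{equation}
We often use $K\eta^2\beta^2\le\epsilon\eta^4\beta^4+C_\epsilon K^2$, and the same inequality for $\sigma$.

\emph{Step 1.} Write $\beta^4\rho=\beta^2\<\nabla\log\rho,\nabla\rho\>$ and $\sigma^4=\sigma^2\<\nabla\Sigma,\nabla\Sigma\>$, and integrate by parts once. Since $|\nabla^2\log\rho|\le G$ and $|\Sigma|\le1$,
\begin{align*}
\int\zeta\beta^4d\mu&\le C\int w^2\big(\eta^4\beta^2G+\eta^3|\nabla\eta|\beta^3\big)d\mu,\\
\int\zeta\sigma^4d\mu&\le C\int w^2\big(\eta^4\sigma^2|\nabla^2\Sigma|+\eta^4\sigma^3\beta+\eta^3|\nabla\eta|\sigma^3\big)d\mu .
\end{align*}
By Young's inequality,
\begin{equation}\label{GN}
\int\zeta\beta^4d\mu\le C\int\zeta G^2d\mu+C\mathcal B,\qquad
\int\zeta\sigma^4d\mu\le C\int\zeta\big(|\nabla^2\Sigma|^2+\beta^4\big)d\mu+C\mathcal B .
\end{equation}

\emph{Step 2.} Integrate \eqref{trace} and its starred version against $\zeta\,d\mu$. By \eqref{dual},
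\begin{multline*}
\int\zeta\big(|Q|^2+|Q^*|^2+\Ric(b,b)+\Ric(b^*,b^*)\big)d\mu\\
=-\int\big(\Delta\psi\,\D^*\zeta+\Delta\psi^*\,\D\zeta\big)d\mu+2\iint U\Delta(\zeta\rho)\,dx\,ds .
\end{multline*}
Here $\Ric(b,b)=\tr R'_b-(n-1)\kappa|b|^2$ and $\Ric(b^*,b^*)\ge-C\kappa(|b|^2+\beta^2)$. Moreover $|\Delta(\zeta\rho)|\le Cw^2(K+\eta^2\beta^2+\eta^4G)\rho$. By \eqref{Dz} and Young's inequality,
\[
\int\zeta(G^2+\tr R'_b)\,d\mu\le\epsilon\int\zeta\beta^4d\mu+C_\epsilon\mathcal B .
\]
Taking $\epsilon$ small and using \eqref{GN}, we obtain
\begin{equation}\label{step2}
\int\zeta\big(G^2+\beta^4+\tr R'_b\big)d\mu\le C\mathcal B .
\end{equation}

\emph{Step 3.} Let $*$ denote a linear combination of contractions. Differentiating $\D^*\Sigma=0$ gives
\[
\D^*\nabla\Sigma=Q^**\nabla\Sigma+R*\nabla\Sigma+\nabla R*\Sigma+R(b^*,\cdot,\cdot,\cdot)*\Sigma .
\]
Integrate the identity $\D^*\sigma^2=|\nabla^2\Sigma|^2+2\<\nabla\Sigma,\D^*\nabla\Sigma\>$ against $\zeta\,d\mu$, and move the derivative off $\nabla R$. We find
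\[
\int\zeta|\nabla^2\Sigma|^2d\mu\le C\int\Big[\sigma^2|\D\zeta|+K\sigma|\nabla\zeta|+\zeta\big((G+K)\sigma^2+K|\nabla^2\Sigma|+K\beta\sigma+|R(b,\cdot,\cdot,\cdot)|\sigma\big)\Big]d\mu .
\]
By Lemma \ref{alg}, $|R(b,\cdot,\cdot,\cdot)|\sigma\le\tr R'_b+\kappa|b|^2+CK\sigma^2$. Together with \eqref{Dz}, \eqref{step2} and Young's inequality, this gives
\[
\int\zeta|\nabla^2\Sigma|^2d\mu\le\epsilon\int\zeta\sigma^4d\mu+C_\epsilon\mathcal B .
\]
The lemma now follows from \eqref{GN} and \eqref{step2}.
\end{proof}

\section{A Hessian formula and its consequences}\label{s5}

Put $\nu=(t^{-1}+K)^{1/2}$. In this section we also assume that, for some $\Lambda\ge\nu$,
\begin{equation}\label{Lam}
m(s)\le\frac{\Lambda^2t}{t-s},\qquad0\le s<t .
\end{equation}
We write $Q_0=Q(0,x_0)(v,v)$ and $r_*=\min\{t/4,\,(2\sqrt K\Lambda)^{-1}\}$. Note that $K\le\sqrt K\Lambda\le1/r_*\le4\Lambda^2$.

\subsection{The formula on a short interval}
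\begin{lemma}\label{formula}
Let $0<r\le r_*$. Let $\chi$ be a Lipschitz function with values in $[0,1]$, such that $\chi(0)=1$, $\chi=0$ on $[r,t]$ and $|\chi'|\le C/r$. Put $\zeta=\chi\eta^4$. Then
\[
Q_0=\int\big\<\Sigma,\ \zeta(Q^2+R_b)-(\partial_s\zeta+\nabla_b\zeta)Q\big\>\,d\mu+\mathcal R,\qquad|\mathcal R|\le C\big(K+K\Lambda\sqrt r+\delta\Lambda\big).
\]
In the global case this holds with $\eta=1$ and $\delta=0$.
\end{lemma}
\begin{proof}
All integrals in this proof are over $s\le r$. We have $m\le2\Lambda^2$ on $[0,2r]$. From \eqref{boch}, and from Lemma \ref{cacc} with $w=s^{3/4}(1-s/2r)_+$,
\begin{equation}\label{short}
\int|\bar Q|^2d\mu\le C\Lambda^2,\qquad\int s^{3/2}\eta^4Y^2d\mu\le C\sqrt r .
\end{equation}
Since $|\D\eta|\le K+\sqrt K|b|$, we also have $\E[1-\eta(x_s)]\le Cs/r$. H\"older's inequality now gives
\begin{align}
\int|\bar b|\,\eta\sqrt Y\,d\mu&\le Cr^{1/8}\Big(\int s^{-1/2}|\bar b|^{4/3}d\mu\Big)^{3/4}\le C\Lambda\sqrt r,\label{h1}\\
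\int|\nabla\eta|^2\eta^2Y\,d\mu&\le Cr^{1/4}\Big(\delta^4\int s^{-3/2}(1-\eta)\,d\mu\Big)^{1/2}\le C\delta^2 .\label{h2}
\end{align}

Subtract equation \eqref{ric} for $\varphi$ from the same equation for $\psi$. The potential cancels, and we are left with
\[
-\D\bar Q=Q^2+R_b+A(\bar Q)+\Theta\bar b+\nabla_{\bar b}\nabla^2\varphi-(\nabla^2\varphi)^2-R_{\nabla\varphi}.
\]
By \eqref{dual} and \eqref{Sigma},
\[
\bar Q(0,x_0)(v,v)=\int\big(\zeta\<\Sigma,-\D\bar Q\>+\<\D^*(\zeta\Sigma),\bar Q\>\big)d\mu,
\]
where
\[
\D^*(\zeta\Sigma)=-(\partial_s\zeta+\nabla_b\zeta)\Sigma+\tfrac12(\Delta\zeta)\Sigma+\<\nabla\log\rho,\nabla\zeta\>\Sigma+\nabla_{\nabla\zeta}\Sigma .
\]
It remains to bound the terms that do not appear in the statement.
\begin{itemize}
\item The terms with $A(\bar Q)$ and $\Delta\zeta$ contribute at most $CK\int|\bar Q|d\mu\le CK\Lambda\sqrt r$.
\item The terms with $(\nabla^2\varphi)^2$ and $R_{\nabla\varphi}$ contribute at most $CK^2r\le CK$.
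\item In the terms with $\Theta\bar b$ and $\nabla_{\bar b}\nabla^2\varphi$, move one derivative from $\Ric$ or $\nabla^2\varphi$ onto $\zeta\rho\,\Sigma\otimes\bar b$. By \eqref{short} and \eqref{h1}, the result is at most
\[
CK\int\big(|\bar Q|+|\bar b|\,\eta\sqrt Y+\delta|\bar b|\big)d\mu\le CK\Lambda\sqrt r .
\]
\item The last two terms of $\D^*(\zeta\Sigma)$ contribute at most $C\int|\bar Q|\,|\nabla\eta|\,\eta\sqrt Y\,d\mu\le C\delta\Lambda$, by \eqref{h2}.
\item Replacing $\bar Q$ by $Q$ at $s=0$ and in the first term of $\D^*(\zeta\Sigma)$ costs at most $CK(1+\delta\Lambda r)\le CK$.
\end{itemize}
In the global case $|Q|^2$ and $|b|^2$ are integrable, so we can pass to the limit along $\eta_j$.
\end{proof}

\begin{proposition}\label{crude}
We have $-C(t^{-1}+\sqrt K\Lambda)\le Q_0\le C\Lambda^2$.
\end{proposition}
\begin{proof}
Take $r=r_*$ and $\zeta=\xi^2$, where $\xi=(1-s/r)_+\eta^2$. With $\dot\xi=\partial_s\xi+\nabla_b\xi$, the integrand in Lemma \ref{formula} is $\<\Sigma,(\xi Q-\dot\xi)^2+\xi^2R_b\>-\dot\xi^2$. Now
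\[
|\mathcal R|+\int(\dot\xi^2+\xi^2|R_b|)\,d\mu\le C(r^{-1}+K\Lambda^2r)\le C/r,\qquad\int\xi^2|Q|^2d\mu\le C\Lambda^2 .
\]
Both bounds follow.
\end{proof}

\begin{proposition}\label{upper}
In the global case, $Q_0+m(0)\le\sup_{[0,r]}m+C/r$ for every $r\le r_*$.
\end{proposition}
\begin{proof}
Use Lemma \ref{formula} with $\eta=1$ and $\chi=\min\{1,(2-2s/r)_+\}$. As above, $\mathcal R$ and the term with $R_b$ are at most $C/r$. Since $\chi'$ is supported in $[r/2,r]$, the second bound in \eqref{short} gives $\int|\chi'||Q|\,d\mu\le C/r$. Finally, by \eqref{short} and \eqref{boch},
\[
\int\chi|Q|^2d\mu\le\int\chi|\bar Q|^2d\mu+CK\Lambda\sqrt r\le\sup_{[0,r]}m-m(0)+C/r .\qedhere
\]
\end{proof}

\subsection{The sharp lower bound}
Let $\lambda\ge0$ satisfy $\lambda\le\Lambda\le C(\lambda+\nu)$. Set
\[
a=\sqrt\kappa\,\lambda+K,\qquad\tau=\frac1{a+t^{-1}},\qquad\phi(s)=\frac{\sinh(a(t-s))}{\sinh(at)} .
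\]
Then $\phi$ is decreasing, $\int_0^t(\phi'^2+a^2\phi^2)\,ds=a\coth(at)$, and
\begin{equation}\label{phi}
\phi\le1-s/t,\qquad\phi+\tau|\phi'|\le Ce^{-s/\tau},\qquad(K+\sqrt\kappa\Lambda)\tau\le C,\qquad\tfrac12\le\Lambda^2\tau\le C(1+\lambda^2t).
\end{equation}
In particular \eqref{Lam} gives $\phi^2m\le\Lambda^2\phi$.

\begin{proposition}\label{lower}
In the global case,
\[
Q_0\ge-\sqrt\kappa\,\lambda\coth(\sqrt\kappa\,\lambda t)-\kappa\int_0^t\phi^2(m-\lambda^2)\,ds-CK\log(2+\lambda^2t).
\]
\end{proposition}
\begin{proof}
Put $\ell=\log(2+\Lambda^2\tau)$. The main task is to prove
\begin{equation}\label{goal}
Q_0\ge-\int\big(\phi'^2+\kappa\phi^2|b|^2\big)d\mu-CK\ell .
\end{equation}
We shall only use $\phi(0)=1$ and \eqref{phi}. Replacing $\phi$ by $(\phi-\epsilon)_+/(1-\epsilon)$ and letting $\epsilon\to0$ afterwards, we may assume that $\phi$ vanishes near $t$.

Let $r=1/(4\Lambda^2)$, so that $r\le r_*$ and $r\le\tau/2$. Let $\vartheta$ be $0$ on $[0,r/2]$, $1$ on $[r,t]$, and affine in between. Split $\phi^2=\chi_0+\chi_1$, where $\chi_1=\vartheta\phi^2$.

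\emph{Step 1: early times.} Since $\Lambda\sqrt r=\frac12$ and $R_b\ge-\kappa|b|^2$, Lemma \ref{formula} gives
\begin{equation}\label{early}
Q_0\ge\int\big(\<\Sigma,\chi_0Q^2-\chi_0'Q\>-\kappa\chi_0|b|^2\big)d\mu-CK .
\end{equation}

\emph{Step 2: an identity for later times.} Apply Lemma \ref{cacc} with $w=s\phi/\sqrt{s+r}$, and let $\eta_j\to1$. By \eqref{phi},
\[
\int w^2Y^2d\mu\le C\int_0^t\Big(\frac{\phi^2}{s+r}+s\phi'^2+s(K^2+\kappa\Lambda^2)\phi\Big)ds\le C\ell .
\]
Also $\int\chi_1^2w^{-2}ds\le C\int_{r/2}^t\phi^2s^{-1}ds\le C\ell$. Therefore
\begin{equation}\label{late}
\int\chi_1Y\,d\mu\le C\ell,\qquad\int_0^t|\chi_1'|\,ds\le C .
\end{equation}

Test \eqref{ric} against $\chi_1\eta_j\Sigma\,d\mu$. Use \eqref{bianchi}, together with $\nabla R=\nabla R'$ and $\nabla_b\Ric=\D\Ric-\frac12\Delta\Ric$, and move all derivatives off $R'$, $\Ric$ and $U$. The functions $Y^2$ and $|b|^2$ are $\mu$-integrable over compact subintervals of $(0,t)$, so we may then let $j\to\infty$. Writing $S_i=S_{e_i}$, we obtain
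\begin{equation}\label{ident}
0=\int\<\Sigma,\chi_1Q^2-\chi_1'Q\>\,d\mu+\int\chi_1\big(\<\Sigma,R_b\>-X\big)d\mu+I,
\end{equation}
where
\begin{align*}
X&=\sum_i\big\<S_i,\ \nabla_i\Sigma+(\nabla_i\log\rho)\Sigma\big\>,\\
I&=\int\Big(\chi_1\<\Sigma,A(Q)\>-\chi_1\Sigma_{jl}R'_{ijkl}Q_{ik}+\tfrac12\chi_1'\<\Sigma,\Ric\>\Big)d\mu\\
&\qquad+\iint\chi_1\Big(\tfrac14\<\Ric,\Delta(\rho\Sigma)\>-U\nabla_i\nabla_j(\rho\Sigma_{ij})\Big)dx\,ds .
\end{align*}
Since $|\nabla^2(\rho\Sigma)|\le C\rho Y$, \eqref{late} gives $|I|\le CK\ell$.

\emph{Step 3: absorbing $X$.} Let $\epsilon=(2+\Lambda^2\tau)^{-1}$ and $\Sigma_\epsilon=\Sigma+\epsilon g$. At a given point, choose a frame that diagonalises $\Sigma_\epsilon$, with eigenvalues $\pi_k\in[\epsilon,2]$. Put
\[
\mathcal I=\sum_i\tr\big(\Sigma_\epsilon^{-1}\nabla_i\Sigma\,\Sigma_\epsilon^{-1}\nabla_i\Sigma\big)=\sum_{i,k,l}\frac{(\nabla_i\Sigma_{kl})^2}{\pi_k\pi_l}.
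\]
Since $\D^*\Sigma_\epsilon=0$, we have $\D^*\log\det\Sigma_\epsilon=-\frac12\mathcal I$. Moreover $|\log\det\Sigma_\epsilon|\le n\ell$. Testing against $\chi_1\eta_j\,d\mu$ and letting $j\to\infty$,
\begin{equation}\label{logdet}
\int\chi_1\mathcal I\,d\mu\le2n\ell\int_0^t|\chi_1'|\,ds\le C\ell .
\end{equation}
Let $r_k=R'_b(e_k,e_k)\ge0$. By Lemma \ref{alg}, $S_i(e_k,e_l)^2\le CK(r_k+r_l)$. Also $(r_k+r_l)\pi_k\pi_l\le2(r_k\pi_k+r_l\pi_l)$. Hence, by Cauchy--Schwarz,
\[
|X|\le C\big(K\<\Sigma_\epsilon,R'_b\>\big)^{1/2}\big(\mathcal I^{1/2}+\beta\big)\le\<\Sigma_\epsilon,R'_b\>+CK(\mathcal I+\beta^2).
\]
It follows that
\[
\<\Sigma,R_b\>-X\ge-\kappa|b|^2-CK\big(\epsilon|b|^2+\mathcal I+\beta^2\big).
\]
We have $\epsilon\int\phi^2|b|^2d\mu\le C\epsilon\Lambda^2\tau\le C$. By \eqref{late} and \eqref{logdet}, the identity \eqref{ident} now yields
\[
0\ge\int\big(\<\Sigma,\chi_1Q^2-\chi_1'Q\>-\kappa\chi_1|b|^2\big)d\mu-CK\ell .
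\]
Add this to \eqref{early}. Since $\phi^2Q^2-2\phi\phi'Q\ge-\phi'^2$, we obtain \eqref{goal}.

\emph{Step 4: conclusion.} We have $\int_M|b|^2\rho\,dx\le m+2\sqrt{Km}+K$. By \eqref{phi},
\[
\kappa\int_0^t\phi^2(2\sqrt{Km}+K)\,ds\le C\kappa\sqrt K\Lambda\tau\le CK .
\]
Finally,
\[
\int_0^t(\phi'^2+\kappa\lambda^2\phi^2)\,ds\le a\coth(at)\le\sqrt\kappa\,\lambda\coth(\sqrt\kappa\,\lambda t)+K,
\]
and $\ell\le C\log(2+\lambda^2t)$. So \eqref{goal} implies the proposition.
\end{proof}

\section{Hessian estimates for Schr\"odinger semigroups}\label{s6}

From now on, the results of \S\ref{s4} and \S\ref{s5} are applied with $K$ multiplied by a dimensional constant. They were proved for $\kappa>0$; the case $\kappa=0$ of the theorems follows by letting $\kappa\downarrow0$.

\begin{proof}[Proof of Theorem \ref{local}]
Take $\varphi=h$, $\psi=h+\log P^h_{t-s}f$, and $U$ as in \eqref{U}. By (F1) and (F2), conditions \cond{S1} and \cond{S2} hold with $\kappa$ and $\delta^2$ equal to multiples of $K$. Lemma \ref{energy} and Jensen's inequality give $\int_0^tm\le2H$. By \eqref{mH}, condition \eqref{Lam} holds with $\Lambda=C(\lambda+\nu)$. Apply Proposition \ref{crude}, noting that $\nabla^2\log u=Q-\nabla^2h$ and $|\nabla\log u|^2=m(0)\le\Lambda^2$ at $(0,x_0)$.
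\end{proof}

To include a potential we need a reference solution. As in \cite{Li}, the singularity in Duhamel's formula is offset by the continuity of $V$.

\begin{lemma}\label{dini}
Assume \cond{A1} and \cond{A2}, and let $0<t\le1/K$.
\begin{enumerate}
\item[(a)] For bounded $f$, the function $P_t^{h,V}f$ is $C^2$, and $|\nabla P_t^{h,V}f|\le C\|f\|_\infty/\sqrt t$.
\item[(b)] $|\nabla\log P_t^{h,V}1|^2+|\nabla^2\log P_t^{h,V}1|\le CK$.
\item[(c)] There are smooth $V_j\to V$ uniformly, with $\|V_j\|_\infty\le K$ and moduli of continuity at most $C\omega$. Parts (a) and (b) hold for $V_j$. If $f_j\to f$ uniformly, then $P_t^{h,V_j}f_j\to P_t^{h,V}f$ uniformly, together with two derivatives.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s\le1/K$ and let $F\ge0$ be bounded. By Jensen's inequality, the entropy \eqref{H} of $F$ for $P_s^h$ is at most $\log\big(P_s^h(F^2)/(P_s^hF)^2\big)$. Thus $(1+H)P_s^hF\le C\big(P_s^h(F^2)\big)^{1/2}$, and Theorem \ref{local} gives
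\[
|\nabla^2P_s^hF|\le Cs^{-1}\big(P_s^h(F^2)\big)^{1/2}.
\]
This extends to signed $F$ by splitting it into positive and negative parts. Apply it at $x$ to $F-F(x)$. The modulus of continuity $\omega_F$ is subadditive, so $|F(z)-F(x)|\le\omega_F(\sqrt s)\big(1+d(x,z)/\sqrt s\big)$. By Laplacian comparison, $P_s^h\big(d^2(x,\cdot)\big)(x)\le Cs$. Hence
\begin{equation}\label{mod}
|\nabla^2P_s^hF|\le Cs^{-1}\omega_F(\sqrt s).
\end{equation}

Now use Duhamel's formula
\[
P_t^{h,V}f=P_t^hf-\int_0^tP_s^h\big(VP^{h,V}_{t-s}f\big)ds .
\]
With (F1), it gives the gradient bound in (a), and also $|\nabla P_t^{h,V}1|\le CK\sqrt t\le C\sqrt K$. For $s\le t/2$ the function $VP_{t-s}^{h,V}f$ has a Dini modulus that does not depend on $s$. By \eqref{mod} the integral converges in $C^2$, which proves (a).

For $f=1$ this modulus is at most $C(\omega(r)+K^{3/2}r)$, for all $s\le t$. So \eqref{mod} and \cond{A2} give $|\nabla^2P_t^{h,V}1|\le CK$. Since $e^{-1}\le P_t^{h,V}1\le e$, part (b) follows.

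For (c) take $V_j=P_{1/j}V$ with $j\ge K$. The coupling in (F1) and the subadditivity of $\omega$ bound its modulus by $C\omega$, which is all that was used above. Uniform convergence of the semigroups is clear from the Feynman--Kac formula. Convergence of the derivatives follows from Duhamel's formula, (F1), \eqref{mod} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}]
By Lemma \ref{dini}(c) we may assume that $V$ is smooth. Take $U$ as in \eqref{U}, and
\begin{equation}\label{ref}
\varphi=h+\log P_{t-s}^{h,V}1,\qquad\psi=h+\log P_{t-s}^{h,V}f .
\end{equation}
By Lemma \ref{dini} we are in the global case, with constant $C_0K$. The law of the diffusion in \cond{S1} is the normalised Feynman--Kac measure. So $\int_0^tm\le2H$, by Lemma \ref{energy} and Jensen's inequality. Thus \eqref{mH} holds, and we may take $\Lambda=\lambda+\nu$.

Since $\phi$ is decreasing, the second inequality in \eqref{mH} gives $\int_0^t\phi^2(m-\lambda^2)\,ds\le0$. Proposition \ref{lower} then yields the lower bound, because $\lambda^2t\le CH$.

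For the upper bound use Proposition \ref{upper} with $r=1/(4\nu\Lambda)$. On $[0,r]$ we have $m\le\lambda^2(1+2r/t)\le\lambda^2+\lambda\nu$. Also $|\nabla\log u|^2\le m(0)+C\sqrt K\Lambda$, by Lemma \ref{dini}(b). Hence $\nabla^2\log u+|\nabla\log u|^2\le\lambda^2+C\nu\Lambda$, and $\nu\le C/\sqrt t$.
\end{proof}

\section{Hessian estimates for Feynman--Kac kernels}\label{s7}

\begin{proof}[Proof of Theorem \ref{kernel}]
Let $q_s$ be the symmetric kernel of $\frac12\Delta-U$, with $U$ as in \eqref{U}. Since $|U|\le CK$,
\[
p_s^{h,V}(z,y)=e^{h(y)-h(z)}q_s(z,y),\qquad e^{-CKs}p_s\le q_s\le e^{CKs}p_s .
\]
By (F3) and $|\nabla h|\le\sqrt K$, the function $p_s^{h,V}(\cdot,y)$ is bounded. So Lemma \ref{dini}(c) allows us to assume that $V$ is smooth.

Put $x_0=x$, $t=\min\{T,1/K\}$ and $\lambda=d/T$. Take $\varphi$ as in \eqref{ref} and $\psi=\log q_{T-s}(\cdot,y)$. We are in the global case. The process $(x_s)$ is a bridge, and $\rho=q_s(x,\cdot)q_{T-s}(\cdot,y)/q_T(x,y)$. These formulas define $\rho$, $b$ and $b^*$ for all $0<s<T$.

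\emph{Step 1: the time derivative.} Let $\mathcal E=2\partial_T\log q_T(x,y)$. The functions $q_s(x,\cdot)$ lie in the domain of the self-adjoint operator $\frac12\Delta-U$. Hence, for every $0<s<T$,
\begin{equation}\label{E}
\mathcal E=\int_M\big(\Delta\psi+|b|^2-2U\big)\rho\,dx=-\int_M\big(\<b,b^*\>+2U\big)\rho\,dx .
\end{equation}
(Bridge measures are also used to study $\partial_Tp_T$ in \cite{LYD}.)

Let $\epsilon=T/(4+d^2/T)$. The process $\psi(s,x_s)-\int_0^s(\frac12|b|^2+U)$ is a local martingale. For $s\le T-\epsilon$ we have $\psi\le\log\sup_zp_\epsilon(z,y)+CKT$. Use (F3) with $\alpha-1=\min\{1,\sqrt KT/d\}$ to get
\[
\int_0^{T-\epsilon}\E|b|^2ds\le2\log\frac{\sup_zp_\epsilon(z,y)}{p_T(x,y)}+CKT\le\frac{d^2}{T-\epsilon}+C\big(\LL+\sqrt Kd+KT\big).
\]
By symmetry, the same bound holds for $\int_\epsilon^T\E|b^*|^2ds$. Integrate the second expression in \eqref{E} over $[\epsilon,T-\epsilon]$. Since $\epsilon\le T/4$ and $d^2\epsilon\le T^2$,
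\begin{equation}\label{Ebound}
\mathcal E\le\lambda^2+C\big(\LL/T+\sqrt K\lambda+K\big).
\end{equation}
As $\LL/T\le C\nu(\nu+\lambda)$, it follows that $\sqrt{\mathcal E_+}\le\lambda+C\nu$.

\emph{Step 2: a bound for $m$.} We use a Riccati argument in the spirit of \cite{BL}. By the first expression in \eqref{E}, for almost every $s<t$,
\[
\Big(n\int_M|\bar Q|^2\rho\,dx\Big)^{1/2}\ge-\int_M(\tr\bar Q)\rho\,dx\ge m-\mathcal E_+-C\big(K+\sqrt{Km}\big).
\]
Let $m_1=(\sqrt{\mathcal E_+}+C_1\sqrt K)^2$. If $m\ge m_1$, then $m-\mathcal E_+\ge C_1\sqrt{Km}\ge C_1^2K$. For $C_1=C_1(n)$ large, Lemma \ref{energy} therefore gives
\[
dm\ge\frac{(m-\mathcal E_+)^2}{8n}\,ds\qquad\text{on }\{m\ge m_1\}.
\]
The function $m$ has no downward jumps. So if $m(s)>m_1$, then $m$ increases from that time on, and it would become infinite within time $8n/(m(s)-\mathcal E_+)$. But $m$ is finite on $[0,t)$. Hence $m(s)\le m_1+8n/(t-s)$. With \eqref{Ebound} and $K\le1/t$, this gives
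\begin{equation}\label{mker}
m(s)\le\lambda^2+C\Big(\sqrt K\lambda+\frac\LL T+\frac1{t-s}\Big).
\end{equation}
In particular \eqref{Lam} holds with $\Lambda=C(\lambda+\nu)$.

\emph{Step 3: conclusion.} At $(0,x)$ we have $\nabla^2\log p=Q-\nabla^2h$ and $|\nabla\log p|^2\le m(0)+C\sqrt K\Lambda$. Also $1/t\le1/T+K$. So \eqref{kabs} follows from Proposition \ref{crude}, and \eqref{kup} follows from \eqref{mker} and Proposition \ref{upper} with $r=r_*$.

By \eqref{mker} and \eqref{phi},
\[
\kappa\int_0^t\phi^2(m-\lambda^2)\,ds\le C\kappa\big(\sqrt K\lambda\tau+\LL\big)\le CK\LL .
\]
Moreover $\log(2+\lambda^2t)\le\LL$. If $t<T$, then $t=1/K$, and so $z\coth(zt)\le z+K\le z\coth(zT)+K$ for $z\ge0$. Proposition \ref{lower} now gives \eqref{klow}.
\end{proof}

\section{Manifolds with a pole}\label{s8}

\subsection{Exact Gaussian bounds}
Let $y$ be a pole and $J$ the Jacobian determinant of $\exp_y$. Following \cite{ET,Li}, set
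\[
k_t=(2\pi t)^{-n/2}e^{-d^2(\cdot,y)/2t}J^{-1/2},\qquad\Phi^h=\tfrac12J^{1/2}\Delta J^{-1/2}-\tfrac12|\nabla h|^2-\tfrac12\Delta h .
\]
The semi-classical bridge $(\tilde x_s)$ with terminal time $T$ has generator $\frac12\Delta+\nabla\log k_{T-s}$, and its radial part is a Bessel bridge. Let $B_T=\exp\int_0^T\Phi^h(\tilde x_s)\,ds$. For $s<T$, the law of the $h$-Brownian motion on $[0,s]$ has density
\[
e^{h(\tilde x_s)-h(x_0)}\frac{k_T(x_0)}{k_{T-s}(\tilde x_s)}\exp\int_0^s\Phi^h(\tilde x_r)\,dr
\]
with respect to the law of $\tilde x$ started at $x_0$ \cite{LT}. The \emph{elementary formula} is the identity $p_T^h(z,y)=e^{h(y)-h(z)}k_T(z)\,\E_zB_T$. It holds under the hypotheses of \cite{Li}, for instance when $\Ric-2\nabla^2h$ is bounded below and $\Phi^h$ is bounded above.

\begin{corollary}\label{pole}
Assume \cond{A3}, and that the elementary formula holds at times $T/2$ and $T$. Let $\gamma>1$, with conjugate exponent $\gamma'$. Let $N$ be the supremum over $s\le T/2$ of the $L^{2\gamma'}$ norm of $(|\nabla h|+|\nabla\log J|)(\tilde x_s)$. Then, with $d=d(x_0,y)$,
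\[
|\nabla^2p_T^h(x_0,y)|\le C(n,\gamma)\,e^{h(y)-h(x_0)}k_T(x_0)\,\|B_T\|_{L^\gamma}\Big(\frac1T+K\Big)\Big(1+\frac{d^2}T+TN^2\Big).
\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{local} with $t=T/2$ and $f=\min\{j,p^h_{T/2}(\cdot,y)\}$, and let $j\to\infty$. By monotone convergence and interior parabolic estimates,
\[
|\nabla^2p_T^h|\le C(T^{-1}+K)(1+H)\,p_T^h .
\]
Here $H$ is the relative entropy, on $[0,T/2]$, of the $h$-Brownian bridge with respect to the $h$-Brownian motion.

By the elementary formula, on this interval the $h$-Brownian bridge has density $Z=\E[B_T|\mathcal F_{T/2}]/\E B_T$ with respect to $\tilde x$. By Girsanov's theorem, $\tilde x$ has density $e^\Gamma$ with respect to the $h$-Brownian motion. Here $\Gamma=\int_0^{T/2}\big(\<c_s,dW_s\>+\frac12|c_s|^2ds\big)$, where $c_s=(\nabla\log k_{T-s}-\nabla h)(\tilde x_s)$ and $W$ is the driving noise. The moments of the Bessel bridge and the Burkholder--Davis--Gundy inequality give $\|\Gamma\|_{L^{\gamma'}}\le C(n,\gamma)(1+d^2/T+TN^2)$. Hence
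\[
H=\E[Z\log Z]+\E[Z\Gamma]\le\gamma'\log\|Z\|_{L^\gamma}+\|Z\|_{L^\gamma}\|\Gamma\|_{L^{\gamma'}} .
\]
It remains to note that $1\le\|Z\|_{L^\gamma}\le\|B_T\|_{L^\gamma}/\E B_T$.
\end{proof}

\subsection{Optimality of the logarithm}
\begin{proof}[Proof of Theorem \ref{sharp}]
By scaling, and by taking a product with $\R^{n-2}$, we may assume $T=1$ and $n=2$. Put $d=\sqrt D$. In the plane with coordinates $(z,\xi)$, let $x=(0,0)$, $y=(d,0)$ and $e=\partial_z$.

\emph{Step 1: the metrics.} Let $\chi_1$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\chi_2:\R\to[0,1]$ be smooth, supported in $[1/d,d/2]$, equal to $1$ on $[2/d,d/4]$, with $\chi_2'\ge-C/d$. Set
\[
k(z,\xi)=\chi_1(d\xi^2/z)\,\chi_2(z).
\]
Thus $k$ is a smooth function supported inside a parabola with vertex $x$. In polar coordinates $(\varrho,\alpha)$ about $y$, let
\[
g_\epsilon=d\varrho^2+a_\epsilon^2\,d\alpha^2,\qquad\partial_\varrho^2a_\epsilon=-\epsilon ka_\epsilon,\quad a_\epsilon|_{\varrho=0}=0,\quad\partial_\varrho a_\epsilon|_{\varrho=0}=1 .
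\]
For small $\epsilon\ge0$ this is a complete metric with pole $y$ and Gauss curvature $\epsilon k\in[0,\epsilon]$. It is Euclidean near $y$. Since $a_\epsilon$ is affine in $\varrho$ for large $\varrho$, the family $g_\epsilon$ is uniformly elliptic and smooth in $\epsilon$, with bounded derivatives of all orders. The vector $e$ is radial at $x$, so it has unit length, and $d(x,y)=d$ for every $\epsilon$.

\emph{Step 2: the first variation.} A dot denotes $\partial_\epsilon$ at $\epsilon=0$. Let $p_t^\epsilon=p_t^{g_\epsilon}(\cdot,y)$. The metrics agree near $y$, so $(\Delta_\epsilon-\Delta_0)p_t^0$ is bounded with all its derivatives, uniformly for $0<t\le1$. By Duhamel's formula, $p^\epsilon$ is differentiable at $\epsilon=0$ in $C^\infty_{\rm loc}$, and
\[
\frac{\dot p_t}{p_t^0}=-\frac12\int_0^t\E F(x_s)\,\frac{ds}{t-s},\qquad F=\varrho\,\partial_\varrho(\dot a/\varrho).
\]
Here $(x_s)$ is the Euclidean Brownian bridge reaching $y$ at time $t$. The function $F$ vanishes near $y$ and has bounded derivatives. Since $x_s$ is affine in its starting point, with slope $1-s/t$, the Hessian of $\dot p_t/p_t^0$ is bounded uniformly in $t$.

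Let $N_\epsilon=\nabla^2\log p^\epsilon_{1-s}+g_\epsilon/(1-s)$, with the Hessian taken for $g_\epsilon$. Then $N_0=0$. By the preceding bound, $(1-s)\dot N$ grows at most linearly in space, uniformly in $s$. Since $A(g_\epsilon)=0$, equation \eqref{ric} reads
\[
-\D N_\epsilon=N_\epsilon^2-\frac2{1-s}N_\epsilon+R_b+A(N_\epsilon)+\Theta b .
\]
Differentiate at $\epsilon=0$, where $(1-s)b=(d-z,-\xi)$. We find
\[
-\D\big((1-s)^2\dot N(e,e)\big)=k\xi^2-\frac{1-s}2\big(\xi\,\partial_\xi k+(d-z)\,\partial_zk\big).
\]
The bridge from $x$ to $y$ has marginals $z_s=sd+\sqrt{s(1-s)}\,G_1$ and $\xi_s=\sqrt{s(1-s)}\,G_2$, where $G_1,G_2$ are independent standard Gaussian variables. Apply It\^o's formula along it. Since $|\xi\,\partial_\xi k|\le C$,
\begin{equation}\label{var}
\dot N(0,x)(e,e)\le C-\frac12\int_0^1(1-s)\,\E\big[(d-z_s)\,\partial_zk(z_s,\xi_s)\big]\,ds .
\end{equation}

\emph{Step 3: the logarithm.} Let $\Psi(w)=-w\chi_1'(w)$, which is non-negative and not identically zero. On the support of $k$ we have $d/2\le d-z\le d$, and so
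\[
(d-z)\,\partial_zk\ge\frac d{2z}\,\Psi(d\xi^2/z)\,\chi_2(z)-C .
\]
Let $16/d^2\le s\le1/8$. On the event $|G_1|\le1$ we have $\frac34sd\le z_s\le\frac54sd$. Then $\chi_2(z_s)=1$, and $d\xi_s^2/z_s=wG_2^2$ with $w\in[\frac12,2]$ depending only on $s$ and $G_1$. The infimum of $\E\Psi(wG_2^2)$ over $w\in[\frac12,2]$ is positive.

So the expectation in \eqref{var} is at least $c/s-C$ for these $s$, and at least $-C$ for all other $s$, with absolute constants $c,C>0$. Therefore $\dot N(0,x)(e,e)\le C-c'\log d$ for an absolute constant $c'>0$. For $d$ large, and then $\epsilon$ small,
\[
\nabla^2\log p_1^\epsilon(x)(e,e)<-1-\tfrac12c'\epsilon\log d .
\]
Since $|R|\le2\epsilon$, the theorem follows with $K=2\epsilon$.
\end{proof}

\subsection*{Summary}
Under \cond{A1} and \cond{A2} we obtained two-sided bounds for $\nabla^2\log p_T^{h,V}$ with sharp leading terms, and the error in the lower bound has the optimal order. Under \cond{A3} we obtained local bounds and exact Gaussian estimates for $V=0$. The sharp global results require $\nabla h$ to be bounded, and we do not claim that the lower order terms in \eqref{kup} are optimal.

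\end{document}
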